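\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title[Values of Hecke--Mahler series]{A short elementary proof of the
transcendence of values of Hecke--Mahler series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bugeaud and Laurent proved that the two-variable Hecke--Mahler series of
irrational slope $\theta$ and arbitrary intercept has a transcendental value at
every algebraic point $(\beta,\alpha)$ with $0<|\beta|<1$ and
$0<|\beta|\,|\alpha|^\theta<1$. We give a short proof of their theorem in its
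full generality. It uses no combinatorics on words and quotes no transcendence
criterion. Its only Diophantine tool is Liouville's inequality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main result}\label{intro}

We write $\lfloor x\rfloor$ and $\lceil x\rceil$ for the floor and the ceiling
of a real number $x$. Fix an irrational number $\theta$ in $(0,1)$, the slope,
and a real number $\rho$ in $[0,1)$, the intercept. The associated
Hecke--Mahler series are
$$
F_{\theta,\rho}(z_1,z_2)=\sum_{n\ge1}\ \sum_{m=1}^{\lfloor n\theta+\rho\rfloor}
z_1^nz_2^m,
\qquad
h_{\theta,\rho}(z)=F_{\theta,\rho}(z,1)=\sum_{n\ge1}\lfloor n\theta+\rho\rfloor z^n .
$$
They are named after Hecke \cite{He} and Mahler \cite{Ma}, who studied them for
$\rho=0$. In that case, the transcendence of their values at algebraic points
goes back to Mahler when $\theta$ is quadratic, and to Loxton and van der
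Poorten \cite{LvdP} for general $\theta$.

The Sturmian sequence
$s_n=\lfloor n\theta+\rho\rfloor-\lfloor(n-1)\theta+\rho\rfloor$ gives rise to
the closely related series
\begin{equation}\label{defxi}
\xi_{\theta,\rho}(\beta,\alpha)
=\sum_{n\ge1}s_n\beta^n\alpha^{\lfloor n\theta+\rho\rfloor}
=\sum_{m\ge1}\beta^{\lceil(m-\rho)/\theta\rceil}\alpha^m ,
\end{equation}
which converges for $|\beta|\,|\alpha|^\theta<1$. The two sums agree because
$s_n=1$ if some integer $m$ satisfies $(n-1)\theta+\rho<m\le n\theta+\rho$, and
$s_n=0$ otherwise. For arbitrary $\rho$, transcendence results were obtained by
Komatsu \cite{Ko} when $\theta$ has unbounded partial quotients, and by
Ferenczi and Mauduit \cite{FM} when $\alpha=1$ and $1/\beta$ is an integer at
least $2$. Bugeaud and Laurent \cite[Theorem 1.1]{BL} settled the general case.

\begin{theorem}[Bugeaud--Laurent]\label{main}
Let $\theta\in(0,1)$ be irrational and let $\rho\in[0,1)$. If $\alpha$ and
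$\beta$ are nonzero complex algebraic numbers with $|\beta|\,|\alpha|^\theta<1$
and $\beta\ne1$, then $\xi_{\theta,\rho}(\beta,\alpha)$ is transcendental. If
moreover $|\beta|<1$, then so are $F_{\theta,\rho}(\beta,\alpha)$ and
$h_{\theta,\rho}(\beta)$.
\end{theorem}

The value $\beta=1$ has to be excluded, since \eqref{defxi} is then a geometric
series. The second assertion follows from the first: for $|\beta|<1$, summing
first over $n\ge\lceil(m-\rho)/\theta\rceil$ gives
$F_{\theta,\rho}(\beta,\alpha)=\xi_{\theta,\rho}(\beta,\alpha)/(1-\beta)$, and
we may take $\alpha=1$.

The proof in \cite{BL} derives a chain of functional equations from a
description of Sturmian words by Ostrowski numeration \cite{BL2}. Slopes with
unbounded partial quotients are treated by a case analysis of two families of
approximations. For the other slopes, the authors apply the general theorem of
Loxton and van der Poorten on such chains \cite{LvdP}, \cite[Section 2.9]{Ni},
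together with Hecke's argument for a natural boundary. For $\alpha=1$,
different proofs were found by Luca, Ouaknine and Worrell
\cite{LOW1,LOW2,LOW3}; see also Nguyen \cite{Ng}. These extend to many other
sequences, but they rest on the $p$-adic Subspace Theorem.

Our purpose is to prove Theorem \ref{main} from the basic properties of
continued fractions and heights alone. We view \eqref{defxi} as a sum over the
lattice points of a half-strip. Two translations relate it to the sum over a
very thin half-strip, and a change of basis of $\Z^2$ turns the latter into a
series of the same kind (Section \ref{functeq}). This replaces all the
combinatorics. It also gives a height bound which disposes at once of unbounded
partial quotients (Section \ref{unbounded}). Positivity of the coefficients
replaces the natural boundary (Section \ref{functional}), and one auxiliary
polynomial with integer coefficients replaces the theorem of Loxton and van der
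Poorten (Section \ref{values}).

Several ideas are borrowed. The scheme of Section \ref{values} (auxiliary
polynomial, dominant monomial, Liouville's inequality) is Mahler's \cite{Ma}.
The passage to a limit series along a subsequence comes from \cite{LvdP} and is
also used in \cite{Ni,BL}. Liouville's inequality is applied to unbounded
partial quotients in \cite{Ko,BL}. Lemmas \ref{shift} and \ref{thin} together
play the role of the functional equations of \cite[Section 4]{BL}. The first is
a form of the observation, exploited in \cite{LOW1,LOW2}, that a Sturmian
sequence and a suitable shift of it differ only at the visits of a rotation to
short intervals. The second expresses the classical structure of such visits;
see \cite{Sl}. None of these works is needed to read the proof.

\section{A functional equation for Hecke--Mahler series}\label{functeq}

From now on, $\theta,\rho,\alpha,\beta$ are as in Theorem \ref{main}, and
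$$
\xi=\xi_{\theta,\rho}(\beta,\alpha),\qquad
\lambda=|\beta|\,|\alpha|^\theta\in(0,1).
$$
The constants implied by $\ll$ and $\asymp$ depend only on
$\theta,\rho,\alpha,\beta$. Let $p_k/q_k$ be the convergents of
$\theta=[0;a_1,a_2,\dots]$, and put
$$
\be_k=(q_k,p_k),\qquad \delta_k=q_k\theta-p_k,\qquad
\gamma_k=\beta^{q_k}\alpha^{p_k}.
$$
By the theory of continued fractions, $\delta_k$ tends to $0$, the pair
$(\be_k,\be_{k-1})$ is a basis of $\Z^2$, and
\begin{equation}\label{cf}
\theta_k:=-\frac{\delta_k}{\delta_{k-1}}=[0;a_{k+1},a_{k+2},\dots],
\qquad
\frac{q_{k-1}}{q_k}=[0;a_k,a_{k-1},\dots,a_1].
\end{equation}
For all integers $n$ and $m$, we have
\begin{equation}\label{size}
|\beta^n\alpha^m|=\lambda^n|\alpha|^{m-n\theta},
\qquad\text{and in particular}\qquad |\gamma_k|\asymp\lambda^{q_k}.
\end{equation}
We always take $k$ so large that $|\delta_{k-1}|<1-\rho$ and
$|\gamma_{k-1}|,|\gamma_k|\le1/3$.

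For real numbers $u\le v$, define
$$
S(u,v)=\sum_{\substack{(n,m)\in\Z^2,\ m\ge1\\ u\le n\theta+\rho-m<v}}
\beta^n\alpha^m,
\qquad S(v,u)=-S(u,v).
$$
The sum converges absolutely by \eqref{size}. We have $S(t,u)+S(u,v)=S(t,v)$
for all real $t,u,v$, and \eqref{defxi} says that $\xi=S(0,\theta)$.

\begin{lemma}\label{shift}
We have
$$
(1-\beta)\,S(0,\delta_{k-1})=(1-\gamma_{k-1})\,\xi-U_k,
$$
where $U_k$ is a sum of $p_{k-1}$ monomials $\beta^n\alpha^m$ with
$1\le n,m\le q_{k-1}$.
\end{lemma}

\begin{proof}
We drop the index $k-1$. Translating the lattice points by $(1,0)$ and by
$(q,p)$ gives, respectively,
$$
S(\theta,\theta+\delta)=\beta\,S(0,\delta)
\qquad\text{and}\qquad
S(\delta,\theta+\delta)=\gamma\,S(0,\theta)+U_k,
$$
where $U_k=\sum_{m=1}^{p}\beta^{\lceil(m-\rho+\delta)/\theta\rceil}\alpha^m$
collects the terms with $m\le p$. In these terms $0<m-\rho+\delta\le q\theta$,
so the exponents lie in the stated range. Splitting $S(0,\theta+\delta)$ first
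at $\theta$ and then at $\delta$, we get
$$
\xi+\beta\,S(0,\delta)=S(0,\delta)+\gamma\,\xi+U_k,
$$
which is the required identity.
\end{proof}

\begin{lemma}\label{thin}
There are integers $1\le m_k\le n_k$ with $|m_k-n_k\theta|<1$, and integers
$0=c_k(0)\le c_k(1)\le\cdots$ with $|c_k(j)-j\theta_k|<1$ for all $j$, such that
$$
S(0,\delta_{k-1})=\pm\,\beta^{n_k}\alpha^{m_k}\,\eta_k,
\qquad\text{where}\qquad
\eta_k=\sum_{j\ge0}\gamma_k^{\,j}\,\gamma_{k-1}^{\,c_k(j)} .
$$
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of $(n,m)$ in $\Z^2$ for which $n\theta+\rho-m$ lies
in the interval with endpoints $0$ and $\delta_{k-1}$, closed on the left and
open on the right. Adding $\be_{k-1}$ to $(n,m)$ adds $\delta_{k-1}$ to
$n\theta+\rho-m$. Hence every coset of $\Z\be_{k-1}$ contains exactly one point
of $\Lambda$, and there are integers $b_j$ such that
$$
\Lambda=\{\,j\be_k+b_j\be_{k-1}\ :\ j\in\Z\,\}.
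$$
Comparing two points of $\Lambda$, we find
$|j\delta_k+(b_{i+j}-b_i)\delta_{k-1}|<|\delta_{k-1}|$, that is,
$$
|b_{i+j}-b_i-j\theta_k|<1,\qquad i,j\in\Z .
$$
Taking $j=1$ shows that $b_{i+1}\ge b_i$. The second coordinate
$jp_k+b_jp_{k-1}$ therefore increases strictly with $j$, and there is an index
$i$ such that it is positive exactly when $j\ge i$. Let $(n_k,m_k)$ be the
point of index $i$, and put $c_k(j)=b_{i+j}-b_i$. The points contributing to
$S(0,\delta_{k-1})$ are then $(n_k,m_k)+j\be_k+c_k(j)\be_{k-1}$ for $j\ge0$,
which gives the formula. Finally, $|m_k-n_k\theta|\le\rho+|\delta_{k-1}|<1$,
and together with $m_k\ge1$ this forces $m_k\le n_k$.
\end{proof}

In absolute value, each term of the series $\eta_k$ is at most one third of the
preceding one. Every tail is thus dominated by its first term, so that
\begin{equation}\label{tail}
0<\Bigl|\,\eta_k-\sum_{0\le j<N}\gamma_k^{\,j}\,\gamma_{k-1}^{\,c_k(j)}\Bigr|
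\le2\,|\gamma_k|^N,\qquad N\ge0 .
\end{equation}

\section{Heights, and slopes with unbounded partial quotients}\label{unbounded}

Let $\hh$ be the absolute logarithmic Weil height. We use three standard facts
\cite[Chapter 3]{Wa}. First, $\hh(1/x)=\hh(x)$ for $x\neq0$. Second, if $P$ is
a nonzero polynomial in $\Z[X_1,\dots,X_r]$ and $L(P)$ is the sum of the
absolute values of its coefficients, then
\begin{equation}\label{height}
\hh\bigl(P(x_1,\dots,x_r)\bigr)\le\log L(P)+\sum_{i=1}^r(\deg_{X_i}P)\,\hh(x_i)
\end{equation}
for all algebraic numbers $x_1,\dots,x_r$. Third, every nonzero complex
algebraic number $x$ of degree at most $d$ satisfies Liouville's inequality
\begin{equation}\label{liouville}
\log|x|\ge-d\,\hh(x).
\end{equation}

\begin{proposition}\label{bounded}
Suppose that $\xi$ is algebraic. Then $\eta_k$ belongs to the number field
$K=\Q(\alpha,\beta,\xi)$ and $\hh(\eta_k)\ll q_{k-1}$. Furthermore, the
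sequence $(a_k)_{k\ge1}$ is bounded.
\end{proposition}

\begin{proof}
Since $\beta\ne1$, Lemma \ref{shift} and \eqref{height} show that
$S(0,\delta_{k-1})$ lies in $K$ and has height $\ll q_{k-1}$. By Lemma
\ref{thin}, \eqref{size}, and \eqref{tail} with $N=0$, we have
$$
0<|S(0,\delta_{k-1})|\ll\lambda^{n_k}.
$$
Liouville's inequality gives $n_k\ll q_{k-1}$. As $1\le m_k\le n_k$, it follows
that $\eta_k=\pm\beta^{-n_k}\alpha^{-m_k}S(0,\delta_{k-1})$ is an element of
$K$ of height $\ll q_{k-1}$.

The same then holds for $\eta_k-1$, while \eqref{tail} with $N=1$ yields
$$
0<|\eta_k-1|\ll\lambda^{q_k}.
$$
Liouville's inequality now gives $q_k\ll q_{k-1}$, whence $a_k\ll1$.
\end{proof}

This proves Theorem \ref{main} for slopes with unbounded partial quotients.

\section{Functional transcendence}\label{functional}

We rely on the familiar fact that an algebraic function can tend to infinity
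only where the leading coefficient of its equation vanishes.

\begin{lemma}\label{functrans}
Let $\tau>0$ be irrational, let $c(0),c(1),\dots$ be nonnegative integers with
$|c(j)-j\tau|\le1$, and put $f=\sum_{j\ge0}X^jY^{c(j)}$. For every nonzero $P$
in $\Z[X,Y,Z]$, the power series $P(X,Y,f)$ is nonzero.
\end{lemma}

\begin{proof}
Write $P=\sum_{i=0}^rP_i(X,Y)Z^i$ with $P_r\ne0$, and suppose that
$P(X,Y,f)=0$. Fix $y$ in $(0,1)$. For $0<x<y^{-\tau}$, the series $f(x,y)$ has
positive terms and
$$
\frac{y}{1-xy^\tau}\le f(x,y)\le\frac{y^{-1}}{1-xy^\tau}.
$$
Divide the equality $P(x,y,f(x,y))=0$ by $f(x,y)^r$, and let $x$ increase to
$y^{-\tau}$. Since $f(x,y)$ tends to infinity, we obtain $P_r(y^{-\tau},y)=0$,
and this holds for every $y$ in $(0,1)$. But $\tau$ is irrational, so the
monomials of $P_r$ give distinct real powers of $y$, and the lowest one
dominates as $y$ tends to $0$. This is a contradiction.
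\end{proof}

\section{Transcendence at algebraic points}\label{values}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\xi$ is algebraic, and let $d$ be the degree of
$K=\Q(\alpha,\beta,\xi)$. By Proposition \ref{bounded}, the partial quotients
of $\theta$ are bounded, and there is a constant $C$ such that, for all large
$k$,
\begin{equation}\label{C}
\hh(\gamma_k)+\hh(\gamma_{k-1})+\hh(\eta_k)\le Cq_k .
\end{equation}

We first pass to a limit. For each fixed $j\ge0$, the integers $a_{k+j}$,
$a_{k-j}$ and $c_k(j)$ remain bounded as $k$ grows. A diagonal argument
provides an infinite set $\cK$ of indices $k$ along which each of them is
ultimately constant. From now on, $k$ tends to infinity in $\cK$. By
\eqref{cf},
$$
\theta_k\to\tau,\qquad q_{k-1}/q_k\to\phi,\qquad c_k(j)\to c(j),
$$
where $\tau$ and $\phi$ are given by infinite continued fractions, and so are
irrational numbers in $(0,1)$. We have $|c(j)-j\tau|\le1$, so Lemma
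\ref{functrans} applies to $f=\sum_{j\ge0}X^jY^{c(j)}$.

Next we construct the auxiliary polynomial. Fix an integer $D$ with
\begin{equation}\label{D}
D\,\phi\log(1/\lambda)>dC .
\end{equation}
There is a nonzero $P$ in $\Z[X,Y,Z]$, of degree at most $D^2$ in each
variable, such that the series $E=P(X,Y,f)$ contains no monomial $X^iY^j$ with
$0\le i,j<D^3$. Indeed, this amounts to $D^6$ homogeneous linear equations over
$\Z$ in $(D^2+1)^3$ unknowns. By Lemma \ref{functrans}, $E$ is nonzero. Give
the monomial $X^iY^j$ the weight $i+j\phi$. Distinct monomials have distinct
weights, and only finitely many weights lie below any given bound. Hence $E$
contains a unique monomial of least weight $w$, and $w\ge\phi D^3$.

We now estimate the element
$$
\zeta_k=P(\gamma_k,\gamma_{k-1},\eta_k)
$$
of $K$. Fix an integer $N>w$, and consider the polynomials
$$
g=\sum_{0\le j<N}X^jY^{c(j)},\qquad G=P(X,Y,g).
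$$
Since $G\equiv E$ modulo $X^N$, the polynomial $G$ has exactly one monomial of
weight $w$, and its other monomials have larger weight. By \eqref{size}, we
have $|\gamma_k^{\,i}\gamma_{k-1}^{\,j}|=\lambda^{(i+j\phi+o(1))q_k}$ for fixed
$i$ and $j$. Therefore
$$
|G(\gamma_k,\gamma_{k-1})|=\lambda^{(w+o(1))q_k}.
$$
For large $k$ in $\cK$ we have $c_k(j)=c(j)$ for all $j<N$, and \eqref{tail}
gives $|\eta_k-g(\gamma_k,\gamma_{k-1})|\le2|\gamma_k|^N$. As $|\eta_k|\le2$
and $P$ is Lipschitz on bounded sets, we deduce that
$\zeta_k=G(\gamma_k,\gamma_{k-1})+O(\lambda^{Nq_k})$, with a constant
independent of $k$. Since $N>w$, this yields
$$
|\zeta_k|=\lambda^{(w+o(1))q_k}.
$$
In particular, $\zeta_k$ is nonzero for large $k$ in $\cK$.

On the other hand, $\hh(\zeta_k)\le\log L(P)+CD^2q_k$ by \eqref{height} and
\eqref{C}. We apply Liouville's inequality \eqref{liouville} to $\zeta_k$,
divide by $q_k$, and let $k$ tend to infinity. We obtain
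$$
\phi D^3\log(1/\lambda)\le w\log(1/\lambda)\le dCD^2,
$$
which contradicts \eqref{D}. Hence $\xi$ is transcendental.
\end{proof}

\end{document}
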